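# Three-player bidding games are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that reachability bidding games with three players and continuous budgets are undecidable. The result holds for a fixed initial budget vector and, in its threshold form, for every tie-breaking rule. We also show that thresholds exist for any number of players and all Borel objectives, that multi-player discrete-bidding games are EXPTIME-complete, and that two-player continuous games are polynomial-time equivalent to simple stochastic games.

## 1. Introduction

A *bidding game* is played by $m\ge2$ players on a finite directed graph in which every vertex has a successor. Each player has a budget. In each round the players simultaneously bid amounts not exceeding their budgets. The highest bidder pays his bid in equal shares to the other players and moves a token along an edge. Budgets and bids are nonnegative reals, except in the *discrete* model of Section 4. Strategies are pure.

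In a zero-sum game the players form two teams. A team wins *robustly* if it has a strategy that wins however ties are resolved. Winning is invariant under scaling all budgets. It is also *monotone*: a winning strategy still wins if the team's members have more money and their opponents have less.

### Previous results

**Two players.** Lazarus et al. [10] showed that every vertex of a reachability game has a threshold budget, given by the value of a random-turn game. Comparing it with a rational is in NP ∩ coNP, and in P for out-degree two (see [1]). Equivalence with simple stochastic games was known for an extended model with turn-based vertices [1]. For the original model, Bahmani et al. [3] showed that there is no probability-preserving logspace translation from stochastic games unless NL = P.

**Several players, discrete budgets.** Avni and Murra [2] proved determinacy and the existence of pure Nash equilibria for Muller objectives. They showed that reachability is PSPACE-hard and in EXPTIME. They asked whether subgame-perfect equilibria and mean-payoff Nash equilibria exist.

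**Several players, continuous budgets.** Avni and Murra report that the non-convexity of winning regions had cut short research on this model. The recent paper [13] treats finite-horizon reach-avoid objectives, giving determinacy results and doubly exponential algorithms. It leaves infinite horizons open.

### New results

Our main theorem shows that no algorithm exists for infinite horizons, already with three players.

**Theorem 1.** There is a fixed positive rational budget vector $p_*$ for players $0,1,2$ with the following property. From a two-counter machine one can compute a graph, with an initial vertex and absorbing vertices $s,t$, such that:

1. If the machine halts, the coalition $\{1,2\}$ robustly forces $s$ from every budget vector in a neighbourhood of $p_*$.
2. If it does not halt, player 0 robustly forces $t$ once his budget in $p_*$ is increased by any positive amount. If he wins ties, he can avoid $s$ from $p_*$ itself.

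In particular, it is undecidable whether the coalition wins a three-player reachability bidding game.

For teams $X,Y$ and a positive budget vector $p$, let $p^\lambda$ be $p$ with the budgets of $X$ multiplied by $\lambda>0$.

**Theorem 2.** For any number of players, every initial vertex, every positive $p$ and every Borel objective for $X$, there is a threshold $\theta\in[0,\infty]$ such that $X$ wins robustly from $p^\lambda$ for $\lambda>\theta$, and $Y$ wins robustly for $\lambda<\theta$. For reachability objectives and rational $p$, deciding whether $\theta<1$ is $\Sigma^0_1$-complete, already with three players.

Two shorter arguments settle the neighbouring models.

**Theorem 3.** In the discrete model of [2], reachability and parity games between two teams are EXPTIME-complete, for unary or binary budgets. Pure subgame-perfect equilibria exist for Borel objectives, and pure Nash equilibria exist for mean-payoff objectives.

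**Theorem 4.** Deciding whether the threshold share in a two-player reachability bidding game exceeds $1/2$ is polynomial-time equivalent to the value problem for simple stochastic games. This holds already for out-degree three.

## 2. Proof of Theorem 1

Every move is auctioned, so the graph can prescribe neither who moves nor how much is paid. Both must be enforced by incentives.

We work near the budget vector $(2,5,2)$ and assign to each vertex a line through that point. On that line there is a natural bid, and its payment by the coalition multiplies a coordinate $d$ by a rational constant. We store the counters in $d$. If the coalition wins an auction in an unintended way, player 0 gains enough to leave the simulation safely.

### 2.1 Coordinates

Let players $0,1,2$ have budgets $x,y,z$ with sum 9. Describe them by a point $(d,h)$, where

$$x=2+2h-d,\qquad y=5-h+2d,\qquad z=2-h-d .$$

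To *offer $c$* means to bid $2c$. A winning offer $c$ by player $i$ moves the point by $ce_i$, where

$$e_0=(0,-1),\qquad e_1=(-1,0),\qquad e_2=(1,1).$$

Write $(d',h')\succeq(d,h)$ if $h'\ge h$ and $h'-d'\ge h-d$. Equivalently, the difference is a nonnegative combination of $e_1,e_2$. So the coalition's payments move the point upwards in this order. The budget $x$ is nondecreasing in the order, and so is $h-\rho d$ for $0\le\rho\le1$. In particular, the following conditions are upward closed:

| budgets | coordinates |
|---|---|
| $z\le x$ | $h\ge0$ |
| $y\le x$ | $h\ge d+1$ |
| $y\le 5x/2$ | $h\ge 3d/4$ |
| $y\le 19x/4$ | $h\ge 9d/14-3/7$ |
| $z\le 5x/2$ | $h\ge d/4-1/2$ |

Put $\Omega=\{h\ge0,\ h\ge3d/4\}$. On $\Omega$ we have $x\ge2$.

Consider the set of points from which the coalition robustly forces $s$ from vertex $v$. By convention, add all points with $x<0$, which represent payments that player 0 cannot make. Let $\mathrm{Win}(v)$ be the interior of this set. In arguments for the coalition, $y$ and $z$ will always be positive.

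**Rule C.** Suppose player $i\in\{1,2\}$ has more than $2c$ at $p$. If $p+ce_i\in\mathrm{Win}(w)$ for some successor $w$ of $v$, and $p+ce_0\in\mathrm{Win}(w)$ for every successor $w$, then $p\in\mathrm{Win}(v)$.

Indeed, player $i$ offers $c$. Larger payments by player 0 only help the coalition, and the hypotheses persist near $p$.

Say that player 0 *holds* $(v,p)$ if, winning ties, he forces $t$ from $v$ at every budget vector $\succeq p$. Offering $c$ gives the following rule.

**Rule P.** Suppose $2c\le x(p)$. If player 0 holds $(w,p+ce_0)$ for some successor $w$ of $v$, and holds $(w,p+ce_1)$ and $(w,p+ce_2)$ for every successor $w$, then he holds $(v,p)$.

### 2.2 Four acyclic games

Write $[w_1,\dots,w_k]$ for a new vertex with the listed successors. Let

$$A=[t,s],\qquad B=[t,A],\qquad C=[t,B].$$

The game $B$ is the non-convexity example of [2].

**Lemma 5.** The following conditions suffice for winning.

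| vertex | player 0, winning ties | coalition, robustly |
|---|---|---|
| $A$ | $y,z\le x$ | $y>x$ or $z>x$ |
| $B$ | $z\le x$ and $y\le5x/2$ (the set $\Omega$) | $y>5x/2$; or $y,z>x$ |
| $C$ | $z\le x$ and $y\le19x/4$; or $y,z\le5x/2$ | $z>x$ and $y>5x/2$ |

The same holds with $y,z$ exchanged.

*Proof.* A payment $b$ by player 1 leads to $(x+b/2,\ y-b,\ z+b/2)$, and symmetrically for player 2. In the middle column player 0 bids $x$. At $A$ he cannot be outbid. At $B$ or $C$, any higher bid leads to his condition in the preceding row. In the right column player 1 bids slightly more than $x$, and this leads to the coalition's condition in the preceding row. At $A$ its richer member outbids player 0. ∎

The next two games will test upper and lower bounds on $d$ at an arbitrarily small scale.

For $n\ge1$ put $L_0=t$, $L_{j+1}=[L_j,C]$ and $E=[L_n,B]$. Let

$$\alpha=\frac{4(3/7)^n}{15-(3/7)^n}\le\frac2{17}.$$

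**Lemma 6.** Player 0 holds $E$ on $\Omega$, and at $(d,0)$ for $0<d\le\alpha$. For $0<d\le1/4$, we have $(d,h)\in\mathrm{Win}(E)$ if $h<0$, or if $h=0$ and $d>\alpha$.

*Proof.* On $\Omega$, player 0 holds $E$ and every $L_j$ by bidding 0 until the token reaches $t$, $B$ or $C$.

Fix $0<d\le1/4$ and put $\ell_j=3d/4-(3/7)^j(1+d/4)$. We claim that player 0 holds $(L_j,(d,\ell_j))$, and that $(d,h)\in\mathrm{Win}(L_j)$ for $h<\min(0,\ell_j)$.

For $j=0$ this holds because $x=0$ at $(d,\ell_0)$. For the inductive step let $c=\ell_{j+1}-\ell_j\in(0,1)$. Then

$$\ell_{j+1}=\tfrac34(d-c),\qquad \ell_{j+1}+c>0,\qquad \ell_{j+1}\ge\ell_1=\tfrac{9d}{14}-\tfrac37>\tfrac d4-\tfrac12 .$$

Apply Rule P at $(d,\ell_{j+1})$. The offer is legal since $\ell_j\ge\ell_0$. All three resulting points are $\succeq(d,\ell_j)$, so player 0 holds $L_j$ there. After a coalition payment he also holds $C$: player 1's payment gives $y,z\le5x/2$, and player 2's gives $z\le x$ and $y\le19x/4$.

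For the coalition, apply Rule C with player 1 offering $c$. Both resulting points satisfy $h'<\min(0,3d'/4)$, so they lie in $\mathrm{Win}(C)$. The point $(d,h-c)$ also lies in $\mathrm{Win}(L_j)$. This proves the claim.

Now $d\le\alpha$ is equivalent to $\ell_n\le-3d$. There are three cases at $E$.

- At $(d,0)$ with $d\le\alpha$, player 0 offers $3d$. If he wins he moves to $L_n$. Either coalition payment leads into $\Omega$.
- At $(d,0)$ with $d>\alpha$, player 2 offers $c$ with $\max(0,-\ell_n)<c<3d$. Then $(d+c,c)\in\mathrm{Win}(B)$ and $(d,-c)\in\mathrm{Win}(L_n)\cap\mathrm{Win}(B)$.
- If $h<0$, player 1 offers $1/2$. If he wins, then $y,z>x$ and he moves to $B$. The point $(d,h-1/2)$ lies in $\mathrm{Win}(L_n)\cap\mathrm{Win}(B)$, since $\ell_n>-1/2$. ∎

For $k\ge3$ put $U_0=A$, $U_{j+1}=[U_j,B]$ and $G=[t,U_k]$. Let $g=3/2^k$.

**Lemma 7.** Player 0 holds $G$ on $\Omega$ and at $(g,g/2)$. If $0<d<g$ and $h\le d/2$, then $(d,h)\in\mathrm{Win}(G)$.

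*Proof.* Put $\gamma_j=3/2^{j+1}$ and $\gamma=\gamma_k=g/2$. Let $u=(y-x)/3=d+1-h$, so that $x=3+h-u$ and $z=3-2h-u$. A winning offer $c$ by player 0, 1 or 2 changes $(u,h)$ by $(c,-c)$, $(-c,0)$ or $(0,c)$, respectively. The conditions $h\ge0$, $u\le1$ imply membership in $\Omega$.

*Player 0.* If $h\ge0$ and $u\le0$, he wins every $U_j$ by bidding 0 until the token reaches $A$ or $B$.

We claim that for $1\le j\le k$ he wins $U_j$ whenever $h\ge\gamma_j$ and $u\le\gamma$. He offers $\gamma_j$. Whoever wins, the new point has $h\ge0$ and $u\le1$, so he wins at $B$. If he wins the auction, he moves there. If player 1 wins, then $u\le0$ afterwards. If player 2 wins and $j\ge2$, then $h\ge\gamma_{j-1}$ afterwards and induction applies. If $j=1$, player 2 can win only if $z\ge3/2$, which together with $h\ge3/4$ forces $u\le0$. This proves the claim.

At $G$ he bids $x$. Since $h\ge0$, only player 1 can outbid him. This leaves $h$ unchanged and gives $u\le3d/2-2h$, in terms of the original point. That bound is at most 0 on $\Omega$, and at most $\gamma$ at points $\succeq(2\gamma,\gamma)$.

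*The coalition.* If $u>0$ and $h<0$, it wins every $U_j$ by bidding 0 until the token reaches $A$ or $B$.

We claim that it also wins $U_j$ if $u>0$, $h\ge0$ and $z>(2^{j+1}-2)h$. For $j=0$ this is Lemma 5. Otherwise player 2 offers $h+\eta$ for small $\eta>0$. If player 0 wins, we are in the preceding case. If player 2 wins, then $z-2h-2\eta>(2^j-2)(2h+\eta)$, and he moves to $U_{j-1}$.

At $G$, suppose $0<d<g$ and $0\le h<\min(3d/4,\gamma)$. Then $2u>x$, so player 1 wins with an offer $u-\eta$ for small $\eta>0$. Afterwards $u=\eta$ and $z=3-2h-\eta>(2^{k+1}-2)h$, so the claim applies. Negative $h$ follows by monotonicity. The coalition therefore wins on an open set containing the required points. ∎

### 2.3 Slopes and certificates

Call $B,C,E,G$ *terminals*, and assign them the *slopes* $3/4,\ 0,\ 0,\ 1/2$, respectively.

A triple $0\le r^-<r<r^+\le3/4$ is *balanced* if

$$r^+-r=\mu\,(r-r^-),\qquad\text{where }\mu=\min(r^+,1-r^+).$$

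This determines $r$ from $r^-$ and $r^+$, and we write $r=M(r^-,r^+)$.

All further vertices are called *inner*. Each carries a balanced triple and has slope $r$. Its successors are inner vertices or terminals with slopes in $[r^-,r^+]$, and at least one has slope $r^-$. The terminals $E,G$ occur as successors only when $r^+=3/4$.

The *margin* of $(d,h)$ over a slope $\rho$ is $h-\rho d$. At an inner vertex with $d>0$, the *standard offer* is $c=(r-r^-)d$. If the margin over $r$ is $\sigma$, its effects are as follows.

| payer | new value of $d$ | new margin |
|---|---|---|
| 0 | $d$ | $\sigma$, over $r^-$ |
| 1 | $(1-r+r^-)d$ | $\sigma+(r^+-\mu)c$, over $r^+$ |
| 2 | $(1+r-r^-)d$ | $\sigma+(1-r^+-\mu)c$, over $r^+$ |

The new value of $d$ lies in $(0,2d)$, and the new margin is at least $\sigma$. Call player 1 *efficient* if $r^+\le1/2$, and player 2 efficient if $r^+\ge1/2$. A coalition payment preserves the margin exactly when the payer is efficient.

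A *certificate* is a set $F$ of pairs $(v,p)$, all with $x(p)\ge1$, satisfying the two conditions below. We say that $q$ is *covered at $w$* if $q\succeq q'$ for some $(w,q')\in F$.

- If $v$ is a terminal, player 0 holds $(v,p)$.
- If $v$ is inner, there is $c\ge0$ with $x(p)\ge2c+1$ such that $p+ce_0$ is covered at some successor of smaller slope than $v$, and $p+ce_1$, $p+ce_2$ are covered at every successor.

A pair is *certified* if some certificate covers it. Unions of certificates are certificates, so we may use already certified pairs when building a new one. Taking $c=0$ shows that all of $\Omega$ is certified at every inner vertex and terminal.

**Lemma 8.** Let $(v,p)$ be certified, where $p$ is a positive budget vector. Winning ties, player 0 avoids $s$ from $(v,p)$. For every small $\varepsilon>0$, he robustly forces $t$ from $(v,p+(0,\varepsilon))$.

*Proof.* For the first assertion, he maintains a virtual point $q$ in the certificate, with the real point $\succeq q$, and makes the prescribed offers. If he reaches a terminal, he holds it.

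For the second he adds increasing premiums, adapting the slush-fund idea of [10]. Let $n$ be the number of vertices. Choose $K\ge2$ with $8/(K-1)\le\varepsilon/4$. Choose positive $\eta_1,\dots,\eta_n$ with $\eta_{j+1}=K\eta_j$ and $2\eta_n\le\min(1,\varepsilon/4)$. After $j-1$ consecutive wins he offers $c+\eta_j$ instead of $c$. His wins decrease the slope, so $n$ consecutive wins reach a terminal.

Let $S$ be the sum of the premiums in the auctions he has won, and $\Lambda$ the sum in those he has lost. The real point is $q+(0,\varepsilon-S)+w$. Here $w\succeq0$ collects the coalition's payments in excess of $c$ and the differences discarded in covering steps. Each of $e_1,e_2$ increases $x$ by 1, so the real budget satisfies

$$9\ge x\ge x(q)+2(\varepsilon-S)+\Lambda .$$

While $S\le\varepsilon$, his offers are therefore legal and $\Lambda\le8$. In a run of wins ended by a loss with premium $\eta_j$, he paid premiums totalling at most $\eta_j/(K-1)$. Hence, inductively,

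$$S\le 8/(K-1)+2\eta_n\le\varepsilon/2 .$$

He loses at most $8/\eta_1$ auctions, so a terminal is reached.

The real point is then $q'+(0,\varepsilon/2)$ for a budget vector $q'\succeq q$. He follows his winning strategy from $q'$, adding $\varepsilon/(2n)$ to each of the at most $n$ remaining offers. An opponent who wins must strictly exceed the original offer, so ties no longer matter. ∎

A vertex $v$ of slope $\rho$ is a *ruler of range $R\le1/4$* if, for all $0<d\le R$:

- $(v,(d,\rho d))$ is certified, and
- $(d,h)\in\mathrm{Win}(v)$ for every $h<\rho d$.

By Lemma 5, $B$ and $C$ are rulers of range $1/4$.

All positive offers below are made with $0<d\le1/4$ and are at most $1/4$. Player 0 makes them at points with $h\ge0$, where $x\ge7/4$. The coalition makes them at points with $h\le3d/4$, where $y,z>1$. So all affordability conditions hold, and we will not repeat them.

**Lemma 9 (escape).** Let $W$ be a set of inner vertices, $\kappa\ge0$ and $0<\Delta\le1/16$. Suppose that:

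- every successor outside $W$ is $E$, $G$, or a ruler of range $4\Delta$;
- every vertex of $W$ has such a ruler as a successor, with slope at most $r^-+\kappa$ and less than $r$.

Then for $0<\delta\le\Delta$, every pair $(v,(d,h))$ with $v\in W$ of slope $r$ and

$$h\ge0,\qquad d-h\le\delta,\qquad h-rd\ge4\kappa\delta \tag{1}$$

is certified.

*Proof.* We check the certificate condition for these pairs. Points of $\Omega$ are already certified. Any other point satisfying (1) has $0\le h<3d/4$, so $0<d<4\delta$. Use the standard offer.

After player 0's payment, the margin over $r^-$ is at least $4\kappa\delta\ge\kappa d$. So the point is covered at the given ruler.

After a coalition payment, the first two inequalities of (1) persist, and the margin over $r^+$ is at least $4\kappa\delta$. Hence (1) holds at every successor in $W$. For successors outside $W$, we are done if the new point lies in $\Omega$, as it does whenever $r^+=3/4$. Otherwise the successor is a ruler, the new value of $d$ is less than $4\delta$, and the margin over the ruler's slope is nonnegative. ∎

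### 2.4 Circuits

A *circuit* is a finite set $W$ of inner vertices in which each vertex has exactly the following successors:

- one or more *lower* successors, of slope $r^-$;
- one or more *upper* successors, of slope $r^+$;
- one *escape*, a ruler outside $W$ with slope in $(r^-,r^-+\kappa]$.

Successors outside $W$ must be rulers, $E$ or $G$. The constant $\kappa>0$ must be smaller than every difference $r-r^-$ in $W$. In addition, $4\kappa$ must be at most every *positive* margin of a point $(1,r)+(r-r^-)e_i$ over $r^-$ or $r^+$, for $i=1,2$ and every triple in $W$. These finitely many constraints depend only on the triples, so the escapes can be chosen last.

The *ideal game* of a circuit is turn-based. At a position $(v,d)$ with $v\in W$ and $d>0$, the coalition chooses one of two moves.

- **Down.** Player 0 chooses a lower successor, and $d$ is unchanged.
- **Up.** The coalition chooses an upper successor and an efficient payer, and $d$ changes as in the table of Section 2.3.

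Play stops on leaving $W$. The next two lemmas transfer ideal strategies to the bidding game.

**Lemma 10.** Let the rulers used by a circuit have range $4\Delta$. Suppose player 0 has an ideal strategy from $(v,d)$ under which the value of $d$ is at most $\Delta$ within $W$, at most $\alpha$ on reaching $E$, and exactly $g$ on reaching $G$. Then $(v,(d,rd))$ is certified.

*Proof.* Take the pairs $(v,(d,rd))$ for all positions in $W$ consistent with the strategy, and use standard offers. After player 0's payment, the point is covered at the lower successor that his strategy chooses. For $E$ and $G$ this uses Lemmas 6 and 7.

After a coalition payment, the new point $(d',h')$ satisfies

$$0<d'<2\Delta,\qquad h'\ge r^+d',\qquad d'-h'\le d .$$

It is covered at every successor outside $W$: at rulers by definition, and at $E,G$ because it then lies in $\Omega$.

Consider a successor in $W$. If the margin over its slope is zero, it is an upper successor and the payer was efficient. This is an ideal move, so the new pair is in our set. Otherwise the margin is at least $4\kappa d$, by the choice of $\kappa$. Lemma 9 then applies with $\delta=d$. ∎

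**Lemma 11.** Let the rulers used by a circuit have range $4g$, and let every vertex of $W$ have a ruler among its upper successors. Suppose the coalition has an ideal strategy from $(v,d)$ under which the value of $d$ always stays below $g$, and every play ends either at $G$, or at $E$ with $d>\alpha$. Then $(d,rd)\in\mathrm{Win}(v)$.

*Proof.* We first show that every $w\in W$, of slope $\rho$, satisfies

$$(d,h)\in\mathrm{Win}(w)\qquad\text{for }0<d<g,\ h<\rho d. \tag{2}$$

This is already known for the successors outside $W$. Fix $d$ and apply Rule C to an efficient standard offer. If the coalition wins, it moves to an upper ruler, with negative margin. If player 0 wins, the margin over every successor's slope is negative, and $h$ has fallen by at least $d\min_W(r-r^-)$. So (2) follows by induction on the number of such decrements needed to make $x<0$.

The coalition's ideal strategy has a finite tree, by König's lemma. We prove the assertion by induction on this tree. Lemmas 6 and 7 handle the leaves. At an internal position put $p=(d,rd)$, let $c$ be the standard offer, and let $i$ be an efficient payer (the chosen one, if the move is up).

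If the move is up, $p+ce_i$ lies in the open set $\mathrm{Win}(w)$ for the chosen successor $w$. So does $p+(c+\eta)e_i$ for small $\eta>0$. The point $p+(c+\eta)e_0$ is winning at every successor, by (2). Apply Rule C.

If the move is down, $p+ce_0=(d,r^-d)$ lies in $\mathrm{Win}(w)$ for every successor $w$. This holds by induction for the lower successors and by (2) for the others. So the same is true of $p+(c-\eta)e_0$ for small $\eta>0$. The point $p+(c-\eta)e_i$ has margin $-\mu\eta<0$ over $r^+$, so it is winning at an upper ruler. Apply Rule C again. ∎

### 2.5 Constructing rulers

**Lemma 12.** Let $P,Q_0$ be rulers of range $4R$ with slopes $\rho<\rho_0$. Put $Q_{j+1}=[P,Q_j]$, with slope $\rho_{j+1}=M(\rho,\rho_j)$. Then every $Q_j$ is a ruler of range $R$, and $\rho_j$ decreases strictly to $\rho$.

*Proof.* Certification follows from Lemma 9 with $\kappa=0$ and $\delta=\Delta=R$.

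For the coalition, we show by induction that $(d,h)\in\mathrm{Win}(Q_j)$ whenever $0<(1-\rho_j)d\le R$ and $h<\rho_jd$. These conditions imply $d\le4R$, which gives the case $j=0$.

At $Q_{j+1}$ use an efficient standard offer. Its payment takes $(d,\rho_{j+1}d)$ to $(d',\rho_jd')$ without increasing the difference of the coordinates. So $(1-\rho_j)d'\le R$, and the induction hypothesis applies at $Q_j$. After player 0's payment we have $h<\rho d$ and $(1-\rho_j)d\le R$, so the point is winning at both successors.

Finally, $\rho_{j+1}-\rho=(\rho_j-\rho)/(1+\min(\rho_j,1-\rho_j))$, which forces convergence to $\rho$. ∎

**Lemma 13.** There is a ruler of slope $1/2$.

*Proof.* Lemma 12, applied to $C$ and $B$, gives a ruler of slope $3/5$ and rulers of arbitrarily small positive slope.

There are also rulers with slopes arbitrarily close to $1/4$ from above. Start with $[a,b]=[0,3/4]$, split it at $M(a,b)$, keep the part with $a\le1/4<b$, and repeat. Each step multiplies the length by at most $4/5$, and each endpoint is the slope of a ruler.

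We can therefore supply escapes for the following circuit.

| vertex | triple | lower successor | upper successor |
|---|---|---|---|
| $H_2$ | $(1/4,\ 1/2,\ 3/5)$ | $H_4$ | ruler of slope $3/5$ |
| $H_4$ | $(0,\ 1/4,\ 1/3)$ | $C$ | $H_3$ |
| $H_3$ | $(0,\ 1/3,\ 1/2)$ | $C$ | $H_2$ |

Let $4\Delta$ be a common range of its rulers. In the ideal game, the steps of the cycle $H_2\to H_4\to H_3\to H_2$ multiply $d$ by $1$, by $3/4$, and by $2/3$ or $4/3$. So within the circuit $d$ never exceeds its initial value at $H_2$. By Lemma 10, $(H_2,(d,d/2))$ is certified for $0<d\le\Delta$.

Now start at $H_2$ with $0<d\le\Delta$ and margin $-\sigma<0$. Put $\eta=\min(\sigma,\Delta)$. At $H_3$ and $H_4$, player 1 makes the standard offer and moves up if he wins. Whoever wins, neither $d$ nor the margin over the current slope increases.

At $H_2$, player 2 offers $d/4+\eta$. If he wins, he moves to the upper ruler, within its range and with margin at most $-\sigma+2\eta/5<0$. If player 0 wins, $d$ is unchanged and the margin falls by at least $\eta$.

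Margins are bounded, so the token eventually leaves the cycle. It enters a ruler, within range and with negative margin. Thus $H_2$ is a ruler of range $\Delta/2$. ∎

Lemma 12, applied to $C$ and $H_2$, now gives rulers of slope $1/n$ for every $n\ge2$. For integers $a>b\ge2$,

$$M(1/a,1/b)=\frac{a+1}{a(b+1)}.$$

The choices $(a,b)=(7,3),\ (5,2),\ (20,2)$ and $(n^2+n-1,\,n-1)$ give the slopes

$$\frac27,\qquad\frac25,\qquad\frac7{20},\qquad\frac{n+1}{n^2+n-1}\quad(n\ge3).$$

We also have the slopes $0$, $3/4$, $3/5$, and

$$M(1/3,3/4)=2/3,\qquad M(1/2,3/5)=4/7,\qquad M(1/2,3/4)=7/10 .$$

For each of these slopes $\rho<3/4$, one more application of Lemma 12, with $Q_0=B$, gives rulers whose slopes decrease to $\rho$. These will be our escapes.

All these rulers arise from $B,C,H_2$ by a bounded number of nested applications of Lemma 12. Hence **they have a common range $R_*>0$**. Fix $G$ and $E$ once and for all so that

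$$4g\le R_*,\qquad \alpha<g/3 .$$

### 2.6 Simulating a counter machine

We assemble a circuit from two kinds of steps, each leading to a *continuation* vertex.

- A *drop* has the continuation as its lower successor and a ruler as its upper successor.
- A *rise* has the continuation and a ruler as its upper successors, and a ruler as its lower successor.

In the ideal game, the coalition either follows the continuation or gives up by ending play at a ruler. We use the following steps, where $n\ge3$.

| step | balanced triple | factor on $d$ |
|---|---|---|
| drop $\frac1n\to\frac1{n+1}$ | $(\frac1{n+1},\frac1n,\frac{n+1}{n^2+n-1})$ | $1$ |
| rise $\frac1{n+1}\to\frac1n$ | $(0,\frac1{n+1},\frac1n)$ | $\frac n{n+1}$ |
| drop $\frac13\to\frac27$ | $(\frac27,\frac13,\frac7{20})$ | $1$ |
| rise $\frac27\to\frac25$ | $(0,\frac27,\frac25)$ | $\frac57$ |
| rise $\frac25\to\frac47$ | $(0,\frac25,\frac47)$ | $\frac75$ |
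| drop $\frac47\to\frac12$ | $(\frac12,\frac47,\frac35)$ | $1$ |
| rise $\frac12\to\frac23$ | $(0,\frac12,\frac23)$ | $\frac32$ |
| drop $\frac23\to\frac13$ | $(\frac13,\frac23,\frac34)$ | $1$ |
| rise $\frac12\to\frac35$ | $(\frac14,\frac12,\frac35)$ | $\frac54$ |
| drop $\frac35\to E$ | $(0,\frac35,\frac34)$ | $1$ |
| rise $\frac47\to\frac7{10}$ | $(\frac17,\frac47,\frac7{10})$ | $\frac{10}7$ |
| drop $\frac7{10}\to G$ | $(\frac12,\frac7{10},\frac34)$ | $1$ |

No rise has $r^+=1/2$, so each factor is uniquely determined. Section 2.5 supplies all the necessary rulers and escapes, with range $4g$.

Put $d_*=g/4$ and $N=d/d_*$. We implement the following instructions, each starting at slope $1/3$.

**Multiplication by any rational $q>0$.** The walk

$$\tfrac13\to\tfrac27\to\tfrac25\to\tfrac47\to\tfrac12\to\tfrac23\to\tfrac13$$

multiplies $d$ by $3/2$. Write $q=(3/2)^j\,a/b$ with integers $j\ge0$ and $3\le a<b$, and choose $l$ with $3^{l+1}\ge\max(b,9)$.

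Drop from slope $1/3$ to $3^{-l-1}$ and rise back, which gives the factor $3^{-l}$. On the way back, an extra rise and drop between $1/(n+1)$ and $1/n$ contributes $n/(n+1)$. Insert one such pair for each $a\le n<b$, and $l$ more for $n=8$. The total factor is $(a/b)(2/3)^{3l}$. Finally, append $j+3l$ copies of the $3/2$ walk.

This multiplies $d$ by $q$, and no intermediate value exceeds $\max(d,qd)$.

**Choices.** For OR, use a drop $1/3\to1/4$ with several lower successors, each followed by its own rise to $1/3$ and multiplication by $4/3$. For AND, branch at the rise instead. Player 0 resolves OR, the coalition resolves AND, and $N$ is unchanged.

**Tests.** The test $\langle N\le1\rangle$ multiplies by $4\alpha/(5d_*)$ and follows

$$\tfrac13\to\tfrac27\to\tfrac25\to\tfrac47\to\tfrac12\to\tfrac35\to E,$$

arriving with $d=\alpha N$. The test $\langle N\ge1\rangle$ multiplies by $7g/(10d_*)$ and follows

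$$\tfrac13\to\tfrac27\to\tfrac25\to\tfrac47\to\tfrac7{10}\to G,$$

arriving with $d=gN$. In each test, no intermediate value of $d$ exceeds the larger of the initial and final values.

We encode counter values $(a,b)$ by $N=2^{-a}3^{-b}$. This encoding, with challenges to false claims, is familiar from weighted timed games [4]. For $S\subseteq\{2,3\}$ define the loop

$$\mathrm{Check}_S=\mathrm{AND}\Big(\langle N\le1\rangle,\ \mathrm{OR}\big(\langle N\ge1\rangle,\ (\times q;\ \mathrm{Check}_S)_{q\in S}\big)\Big).$$

Call $N$ *$S$-exact* if $1/N$ is a product of nonnegative powers of the primes in $S$.

- If $N$ is $S$-exact, player 0 multiplies it up to exactly 1 and selects $\langle N\ge1\rangle$. Throughout, $N\le1$.
- If $N\le3$ is not $S$-exact, it never becomes 1. The coalition selects $\langle N\le1\rangle$ as soon as $N>1$. Every play ends in a false test, and $N\le3$ throughout.

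Translate the machine as follows, using 3 in place of 2 and vice versa for the second counter.

- An increment of the first counter multiplies by $1/2$.
- "If the first counter is zero go to $I$, otherwise decrement it and go to $J$" becomes
$$\mathrm{OR}\Big(\mathrm{AND}(\mathrm{Check}_{\{3\}},I),\ \ \times2;\ \mathrm{AND}(\mathrm{Check}_{\{2,3\}},J)\Big).$$
- Halting multiplies by $1/2$ and runs $\langle N\ge1\rangle$.

Finally, compute a suitable $\kappa$ and attach the escapes. All slopes are rational, so the construction is effective. Let $v_0$ be the initial instruction, and let $p_*=(d_*,d_*/3)$. This point encodes empty counters and does not depend on the machine.

*If the machine does not halt,* player 0 answers every zero test truthfully. Then $N\le1$ between instructions, $d\le g$ within the circuit, $E$ is reached only with $d\le\alpha$, and $G$ only with $d=g$. By Lemma 10 with $\Delta=g$, the pair $(v_0,p_*)$ is certified. Increasing $x$ and rescaling gives player 0 more money and both opponents less. So Lemma 8 and monotonicity give part 2 of Theorem 1.

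*If the machine halts,* the coalition follows the simulation and challenges the first false answer, if there is one. Every play ends in a false test, either in a check or at the halting instruction. Between instructions $N\le3$. Since $3d_*<g$ and $3\alpha<g$, and $G$ is reached only from $N<1$, we have $d<g$ throughout. Lemma 11 gives $p_*\in\mathrm{Win}(v_0)$, which is part 1.

Halting of two-counter machines from empty counters is $\Sigma^0_1$-complete [12]. This proves Theorem 1. ∎

Comparing a threshold with a rational is therefore undecidable whichever side has the reachability objective. One can also fix the graph instead of the budgets: use a universal machine and start from $2^{-a}(d_*,d_*/3)$ on input $a$.

## 3. Existence of thresholds

We use Vickrey's observation that first-price and Dutch auctions are strategically equivalent [14].

Suppose each player has finitely many allowed bids in each round, including 0, and ties are broken by a linear order. Define the *Dutch game* as follows. List the pairs (positive bid, player) in decreasing order of bid, using the tie-breaking order for equal bids. Ask each listed player in turn whether he accepts that price. The first to accept wins, pays and moves. If nobody accepts, the player of highest priority wins at price 0. This game is turn-based and finitely branching.

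**Lemma 14.** Winning strategies, Nash equilibria and subgame-perfect equilibria of the Dutch game yield the same objects in the bidding game.

*Proof.* The past winners, prices and moves determine a Dutch history. Given a Dutch strategy, bid the first price it would accept in the current round if all earlier pairs were declined. Bid 0 if there is none.

Suppose some players use strategies translated in this way, while the others act arbitrarily. In each round, the translated strategies decline every pair before the winning pair, and accept that pair if it is theirs. So the resulting play is consistent with their Dutch strategies. This holds after every history. It preserves the outcome of a full profile, and any deviation has an outcome that the same deviators could achieve in the Dutch game. ∎

*Proof of Theorem 2.* Fix positive budgets $q$ and $\varepsilon>0$. Consider the *grid game*, in which ties follow a fixed order and bids in round $n\ge1$ are multiples of $\eta_n=\varepsilon2^{-n}$. By Borel determinacy [11] and Lemma 14, some team $Z$ wins it from $q$.

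We claim that $Z$ robustly wins the continuous game if each member has at least $\varepsilon$ more than in $q$ and each opponent at least $\varepsilon$ less. It simulates the grid game. In round $n$, its leading grid bidder raises his bid $b$ to $b+\eta_n$, and the other members bid 0.

- If he wins, record the opponents' bids as 0 and follow the grid strategy. If this makes an opponent the recorded winner at price 0, move arbitrarily.
- If an opponent wins, record that bid rounded down to the grid, and the other opponents' bids as 0. The recorded bid exceeds $b$.

Each difference between a real and a simulated budget changes by at most $\eta_n$ in round $n$. So all real and recorded bids are legal, and the claim follows.

Given $0<\lambda<\lambda'$, take $q=p^{\sqrt{\lambda\lambda'}}$. A rescaling of $p^{\lambda'}$ is strictly better than $q$ for $X$ in every coordinate, and a rescaling of $p^\lambda$ is strictly better for $Y$. Taking $\varepsilon$ small, either $X$ wins robustly from $p^{\lambda'}$ or $Y$ wins robustly from $p^\lambda$. With monotonicity, this shows that

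$$\theta=\inf\{\lambda: X\text{ wins robustly from }p^\lambda\}$$

has the required property.

For reachability, let $\theta<\lambda<\lambda'$. Then $X$ must win the grid game above. By König's lemma it wins in boundedly many rounds, so it also does so from $p^{\lambda'}$. Hence $\theta<1$ if and only if, for some rational $\lambda'<1$ and some $n$, team $X$ robustly wins from $p^{\lambda'}$ within $n$ rounds. For given $\lambda'$ and $n$, this is a sentence of linear real arithmetic and is decidable. So the problem is in $\Sigma_1^0$. Theorem 1 with $X=\{1,2\}$ gives hardness. ∎

## 4. Discrete bidding

In the model of [2], budgets and bids are integers. Each vertex has two linear orders on the players. One breaks ties, and the other distributes the coins left over when the winning bid is divided.

*Proof of Theorem 3.* The Dutch game is a finite turn-based game. Such games have pure subgame-perfect equilibria for Borel objectives [9], and pure Nash equilibria for mean-payoff objectives [5]. For the latter, pad all rounds to the same length so that averages are preserved. Lemma 14 transfers both results.

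With total budget $k$, the Dutch game has size polynomial in $|V|(k+1)^m$. This is exponential even for binary $k$. A parity game of size $S$ with $\pi$ priorities is solvable in time $S^{O(\pi)}$, so the problem is in EXPTIME.

For hardness we simulate an alternating polynomial-space Turing machine [6]. Team $X$ wants to reach the sink $t$, and $s$ is a winning sink for $Y$. Until a sink is reached, every budget is 0 or 1. Each team has a *guard* who holds one coin.

A *transfer $i\to j$* is used only when $j$ has no coin. It is a vertex at which $i$ has first tie priority, the opposing guard has second priority, and a leftover coin goes to $j$. Its successors are the intended continuations and the opposing team's sink. The opposing guard can always bid 1. So $i$'s team loses unless $i$ holds a coin and bids it. If he does, he wins the auction, the coin passes to $j$, and he chooses the continuation.

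Each team also has two auxiliary players sharing one coin. A branching transfer between them, followed by the reverse transfer, gives that team a free choice.

For each tape cell $c$ and symbol $a$, team $X$ has a player $(c,a)$, who holds a coin exactly when cell $c$ contains $a$. It has one further player $H$, initially without a coin. The vertex records the machine state and the head position $c$. One machine step consists of four stages:

1. Team $X$ chooses a symbol $a$.
2. The transfer $(c,a)\to H$ verifies this choice.
3. Team $X$ or $Y$ chooses a transition, according to whether the state is existential or universal.
4. The transfer $H\to(c,a')$ writes the new symbol $a'$.

Accepting states lead to $t$ and rejecting states to $s$. Then $X$ wins if and only if the machine accepts. The graph, the number of players and the total budget are all polynomial. Since the targets are sinks, this is also a parity game. ∎

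## 5. Two players

Suppose every vertex has a path to one of the sinks $s,t$. By [10], there is a unique function $f$ with $f(t)=-1$, $f(s)=1$ and, at all other vertices,

$$f(v)=\tfrac12\Big(\max_{v\to w}f(w)+\min_{v\to w}f(w)\Big). \tag{3}$$

The threshold share of the player aiming for $t$ is $(1+f(v))/2$. This is the value of the stochastic game with target $s$ in which a fair coin decides who moves. That gives the known direction of Theorem 4.

*Proof of the converse.* A simple stochastic game has max, min and average vertices with two successors each, and two sinks of values 0 and 1. By Condon [7], deciding whether a vertex has value greater than $1/2$ reduces to the same question for the unique solution of

$$w_v=\lambda\cdot\mathrm{op}_v(w_a,w_b),\qquad\lambda=1-\beta .$$

Here $a,b$ are the successors of $v$, the operation $\mathrm{op}_v$ is max, min or average, and $\beta=2^{-L}$ with $L$ polynomial in the input size. Put $\varepsilon=\beta/2$.

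Under (3), a vertex with two successors computes their average. In particular, $o=[s,t]$ has value 0. Any convex combination of three vertices with $O(L)$-bit dyadic weights can be computed by $O(L)$ averaging vertices. To see this, split $[0,1]$ into three intervals of these lengths and bisect repeatedly. At each depth, at most two dyadic intervals are not contained in one of the three.

For each $v$ we build a vertex $\hat v$ with intended value $\varepsilon w_v\in[0,\varepsilon]$. The sinks become $o$ and $\varepsilon s+(1-\varepsilon)o$. An average vertex becomes $\frac\lambda2\hat a+\frac\lambda2\hat b+\beta o$. For a max vertex, put

$$u=[\hat a,\hat b,u'],\qquad u'=(1-\varepsilon)u+\varepsilon t,\qquad \hat v=\lambda(1+\varepsilon)u+\lambda\varepsilon s+\beta^2o .$$

The last three weights sum to 1. For a min vertex, exchange $s$ and $t$.

We check that the intended values extend to a solution of (3). Let $\xi=\varepsilon\,\mathrm{op}_v(w_a,w_b)$.

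At a max vertex set $f(u)=(\xi-\varepsilon)/(1+\varepsilon)\le0$. Then $f(u')=(1-\varepsilon)f(u)-\varepsilon<0$. So the extreme successor values at $u$ are $\xi$ and $f(u')$, whose average is $f(u)$. Also $f(\hat v)=\lambda\xi=\varepsilon w_v$.

At a min vertex set $f(u)=(\xi+\varepsilon)/(1+\varepsilon)>0$. Then $f(u')>\varepsilon$, and the same verification applies.

Every vertex has a path to a sink, so this solution is the unique one. Finally, average $\hat v$ with a vertex of constant value $-\varepsilon/2$. The threshold share of the resulting vertex exceeds $1/2$ exactly when $w_v>1/2$. The graph has polynomial size and out-degree at most three. ∎

The reduction rescales values, so it is consistent with the obstruction in [3].

## 6. Scope

Theorem 1 concerns exact questions under the equal-split payment rule. It does not address poorman bidding, where the winner pays a bank, and it does not rule out approximating thresholds. The hardness in Theorem 3 uses an unbounded number of players. We leave open the complexity of discrete bidding, introduced for two players in [8], with exactly three players and binary budgets.

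## References

1. A. Asadi, T. A. Henzinger, E. Kafshdar Goharshady, P. Kebis, K. Mallik. Generalized bidding games: where bidding and stochastic games meet. arXiv:2606.29420, 2026.
2. G. Avni, F. Murra. Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456, 2026.
3. S. Bahmani et al. The complexity of games with randomised control. arXiv:2601.07775, 2026.
4. P. Bouyer, T. Brihaye, N. Markey. Improved undecidability results on weighted timed automata. *Information Processing Letters* 98, 2006.
5. T. Brihaye, J. De Pril, S. Schewe. Multiplayer cost games with simple Nash equilibria. LFCS 2013.
6. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
7. A. Condon. The complexity of stochastic games. *Information and Computation* 96, 1992.
8. M. Develin, S. Payne. Discrete bidding games. *Electronic Journal of Combinatorics* 17, 2010.
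9. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
10. A. Lazarus, D. Loeb, J. Propp, W. Stromquist, D. Ullman. Combinatorial games under auction play. *Games and Economic Behavior* 27, 1999.
11. D. A. Martin. Borel determinacy. *Annals of Mathematics* 102, 1975.
12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. *Multiplayer Bidding Games*. arXiv:2612.02136, 2026.
14. W. Vickrey. Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance* 16, 1961.
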